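\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\la}{\mathsf{a}}
\newcommand{\lb}{\mathsf{b}}
\newcommand{\lc}{\mathsf{c}}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[The total length of T-singularities]{The optimal bound for the total length of T-singularities in stable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a non-rational projective surface with ample canonical class and only T-singularities, $l$ of which are not ADE. Figueroa, Rana and Urz\'ua bounded $\sum(r_i-d_i)$ in terms of $l$, a decorated graph, and an integer $N\le 2K_W^2$. We prove that the maximum of this sum is exactly $2lN-l(3l-1)/2$ when $N\ge 12$ and $2\le l\le N/2$. For all other $N$ and $l$ we determine the maximum up to an error of at most $6l$. We also show that the sum is at most $\frac34N^2+O(N)$ for any number of singularities, and that the constant $\frac34$ is optimal.
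\end{abstract}

\maketitle

\section{Introduction}\label{intro}

By the work of Koll\'ar and Shepherd-Barron \cite{KSB88} and Alexeev \cite{A94}, the stable surfaces with given $K^2$ and $\chi$ form a compact moduli space. The quotient singularities that can occur there on limits of smooth surfaces are the \textit{T-singularities}. These are the ADE points and the points $\frac1{dn^2}(1,dna-1)$ with $n\ge2$ and $\gcd(n,a)=1$. A point of the second kind is resolved by a chain of $r$ rational curves, its \textit{T-chain}, and we call $h=r-d$ its \textit{height}. The numbers $d$ are controlled by the log Bogomolov--Miyaoka--Yau inequality, so effective boundedness is a question about heights. \textit{How large can the sum of the heights be on a surface with many T-singularities?}

We use the set-up of \cite{RU17,FRU23}. Let $W$ be a non-rational normal complex projective surface with $K_W$ ample and only T-singularities. It need not be smoothable. In the diagram
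$$\xymatrix{ & X \ar[ld]_{\pi}\ar[rd]^{\phi} & \\ S & & W}$$
$\phi$ is the minimal resolution and $S$ is a minimal model of $X$. The class $K_S$ is nef, because the general fiber of an irrational ruling would be negative for $K_W$. Let $C\subset X$ be the union of the $l$ T-chains. We order their heights $h_i=r_i-d_i$ so that $h_1\ge\dots\ge h_l$, and we put
$$R-D=\sum_{i=1}^l h_i,\qquad N=2(K_W^2-K_S^2)-K_S\cdot\pi(C).$$
Note that $N\le 2K_W^2$.

For $l=1$, Rana and Urz\'ua \cite{RU17} proved that $r-d\le\max\{2N,N+1\}$, which improved a polynomial bound of Lee \cite{L99}. Evans and Smith \cite{ES17} obtained a similar bound for a Wahl singularity by symplectic methods. For arbitrary $l$, Figueroa, Rana and Urz\'ua \cite[Theorem 1.3]{FRU23} organize the T-chains into a decorated graph with components $G_i'$, and prove that
\begin{equation}\label{FRU}
\sum_i\frac{R_i'-D_i'}{l(G_i')}\le N+\sum_i f(G_i').
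\end{equation}
Here $R_i'-D_i'$ is the sum of the heights in $G_i'$, the number $l(G_i')$ is either the number of vertices of $G_i'$ or twice that number, and $0\le f(G_i')\le3$. Thus $R-D$ is at most about $2lN$. They treat $l=2$ case by case, where their largest bound for large $N$ is $4N$ \cite[Theorem 6.2]{FRU23}. They leave the optimal bound for a general $l$ undetermined. Their evidence for the asymptotic optimality of \eqref{FRU} is a combinatorial configuration \cite[Example 6.1]{FRU23}, which is not realized there on a surface.

The optimal bound is governed by the function
$$\Phi(N,k)=\sum_{j=1}^k(N+1-j)^+ +\max_{0\le i\le k}i(N-i),$$
where $t^+=\max\{t,0\}$ and $i$ is an integer. Explicitly,
$$\Phi(N,k)=\begin{cases}
2kN-\frac{k(3k-1)}2 & \text{if } k\le N/2,\\[2pt]
kN-\binom k2+\lfloor N^2/4\rfloor & \text{if } N/2\le k\le N,\\[2pt]
\binom{N+1}2+\lfloor N^2/4\rfloor & \text{if } k\ge N.
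\end{cases}$$
Our inequalities involve no graph, and they apply to the $k$ highest singularities regardless of how many others there are.

\begin{theorem}[Theorems \ref{exact} and \ref{general}]\label{main}
Let $W$ be as above, and let $1\le k\le l$.
\begin{itemize}
\item[(1)] If $N\ge12$ and $2\le k\le N/2$, then
$$h_1+\dots+h_k\le 2kN-\frac{k(3k-1)}2 .$$
\item[(2)] We always have $h_1+\dots+h_k\le\Phi(N,k)+6k$.
\item[(3)] At most $21N$ of the $h_i$ are nonzero.
\end{itemize}
\end{theorem}

\begin{theorem}[Section \ref{s6}]\label{sharp}
For all $N,l\ge1$ there is a surface $W$ as above, with these invariants and with $S$ of general type, such that $R-D=\Phi(N,l)$. If $N\ge13$, and $l=1$ or $l=\lfloor N/2\rfloor+1$, then there is a surface $W$ as above with $R-D=\Phi(N,l)+1$.
\end{theorem}

So for every $l\ge2$ and every $N\ge\max\{2l,12\}$, the maximum of $R-D$ is exactly $2lN-l(3l-1)/2$. For two singularities it is $4N-5$. The range of $k$ in Theorem \ref{main}(1) cannot be extended at either end. Parts (2) and (3) remove the dependence on $l$ altogether.

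\begin{corollary}
For any number of T-singularities we have $R-D\le\frac34N^2+127N$, and the constant $\frac34$ is optimal.
\end{corollary}

\begin{remark}
The proof also gives an inequality of the same shape as \eqref{FRU}, in which the mean height of each component is replaced by its maximal height. See Corollary \ref{max}.
\end{remark}

Two ideas are taken from \cite{RU17,FRU23}: counting the exceptional divisors $E$ of $\pi$ with $E\cdot C=1$, and recording them in a graph. We do not use the classification of these divisors in \cite{FRU23}. Instead, we encode T-chains by words (Section \ref{s2}), and show that $N$ essentially bounds the number of prefixes of these words (Sections \ref{s3} and \ref{s4}). Ampleness of $K_W$ forces consecutive words to be distinct. Nefness of $K_S$ forces long runs of prefixes that are not themselves words of T-chains. In Section \ref{s5} we turn these two facts into the bounds. The configurations in Section \ref{s6} are modelled on \cite[Example 6.1]{FRU23}, and are changed so as to be extremal and negative definite.

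Some questions remain open. For $l>N/2$ we find the maximum of $R-D$ only up to the linear error above. Optimality is meant with respect to $N$ and $l$: in our examples of general type we do not control $K_S^2$, and we do not claim that $W$ is smoothable. We do not treat rational surfaces.

\tableofcontents

\section{Preliminaries}\label{s2}

The \textit{degree} of a curve $x$ on a smooth surface is $K\cdot x$. We write $[b_1,\dots,b_r]$ for a chain of smooth rational curves of self-intersections $-b_i$, and so of degrees $b_i-2$. An exponent inside a chain denotes repetition.

Let $T_1=[4]$ and $T_d=[3,2^{d-2},3]$ for $d\ge2$, and define
$$\la[b_1,\dots,b_r]=[2,b_1,\dots,b_{r-1},b_r+1],\qquad
\lb[b_1,\dots,b_r]=[b_1+1,b_2,\dots,b_r,2].$$
By Wahl's algorithm \cite[Proposition 3.11]{KSB88}, a T-chain equals $w(T_d)$ for a unique word $w$ in the letters $\la,\lb$, where the last letter is applied first. The length $|w|$ is the height. For example, for $m,s\ge1$,
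\begin{equation}\label{exword}
\la^m(T_1)=[2^m,m+4],\qquad \la^m\lb\la^s(T_1)=[2^m,3,2^{s-1},s+4,m+2].
\end{equation}
The $d$ curves that come from $T_d$ are called \textit{central}. Every other curve is created by a letter. From the left end towards the center we find the curves of the letters $\la$, in the order of the word. From the right end we find those of the letters $\lb$.

By induction on $|w|$, the degree of a curve is the number of \textit{units} that it receives under the following rules.
\begin{itemize}
\item Each letter $\lb$ puts a \textit{left unit} on the curve of the next letter $\la$, or on the first central curve if no $\la$ follows.
\item Each letter $\la$ puts a \textit{right unit} on the curve of the next letter $\lb$, or on the last central curve if no $\lb$ follows.
\item There is one \textit{extra} left unit on the first central curve, and one \textit{extra} right unit on the last central curve.
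\end{itemize}
In particular, a T-chain of height $h$ has total degree $h+2$.

Let $\alpha(x)\in(0,1)$ be the log discrepancy of a curve $x$ of a T-chain. We recall the following from \cite[Lemma 3.4]{S89} (see also \cite[Proposition 2.1]{FRU23}). We have $\alpha(x)\ge1/n$, with equality on the central curves. The left end has $\alpha=u(w)$ and the right end has $\alpha=1-u(w)$. Here $u(w)$ is the reduced fraction with denominator $n$ given by
$$u(\emptyset)=\frac12,\qquad u(\la w)=\frac1{2-u(w)},\qquad u(\lb w)=\frac{u(w)}{1+u(w)}.$$
We write $w<w'$ if $u(w)<u(w')$. The two maps above are increasing, with values in $(\frac12,1)$ and $(0,\frac12)$. So this is the lexicographic order for $\lb<(\text{end of word})<\la$, and the words with a given prefix form an interval.

The next lemma makes explicit the cancellation used in \cite[Proposition 2.3]{FRU23}. It is familiar from the theory of P-resolutions \cite{S89}.

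\begin{lemma}\label{join}
Let $V'$ and $V$ be T-chains with words $w'>w$, and let $\omega$ be the longest common prefix of these words. Suppose that a $(-1)$-curve joins the right end of $V'$ to the left end of $V$, forming a chain. Then we can successively contract this curve and $|\omega|$ others, namely the curves of the letters $\lb$ of $\omega$ in $V'$ and of the letters $\la$ of $\omega$ in $V$.

This removes the right units that $\omega$ puts on $V'$ and the left units that $\omega$ puts on $V$. In addition, the last surviving curve of $V'$ loses one of its remaining right units, and the first surviving curve of $V$ loses one of its remaining left units.
\end{lemma}

We call these last two losses the \textit{junction losses}.

\begin{proof}
Suppose that $\omega$ begins with $\la$. Contracting the $(-1)$-curve takes the unit of this letter from the right end of $V'$. It also turns the left end of $V$, which is the curve of this letter, into a $(-1)$-curve. The right side of $V'$ and the left side of $V$ now look as they would if the first letter were deleted from both words. The case of $\lb$ is symmetric. After $|\omega|$ such steps, a last contraction lowers by one the degrees of the two curves that come to meet.

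Write $w'=\omega v'$. Since $w'>w$, the word $v'$ is empty or begins with $\la$. Accordingly, the last surviving curve of $V'$ carries the extra right unit or the unit of that letter. So it has a right unit to lose. The argument for $V$ is the same.
\end{proof}

Reversing a chain exchanges the two letters. From now on we orient each T-chain $V$ of positive height so that its word $w(V)$ begins with $\la$. We call $V$ \textit{pure} if $w(V)=\la^m$, and \textit{mixed} if $w(V)$ begins with $\la^m\lb$. The $m=m(V)$ initial $(-2)$-curves form the \textit{tail} of $V$. The left end of $V$ is its \textit{first curve}, and the right end is its \textit{head}. We have
\begin{equation}\label{urange}
\frac m{m+1}<u(w(V))\le\frac{m+1}{m+2},
\end{equation}
with equality exactly when $V$ is pure. The head carries $m$ right units if $V$ is mixed, and $m+1$ if $V$ is pure.

\section{General set-up and first constraints}\label{s3}

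We keep the notation of the introduction. A curve and its strict transforms or images are denoted by the same letter.

\begin{remark}\label{nef}
Any surface obtained from $X$ by blow-downs maps to $S$, and $K_S$ is nef. On such a surface, therefore, every irreducible curve of negative degree is a $(-1)$-curve, and distinct $(-1)$-curves are disjoint. Moreover, a $(-1)$-curve has total intersection at most $1$ with the other curves of degree $\le0$, as one sees by contracting it.
\end{remark}

Let $q$ run over the points blown up by $\pi$, including the infinitely near ones. Let $\Gamma_q$ be the exceptional curve of $q$, and let $E_q$ be its total transform in $X$. Let $\mu_q$ be the multiplicity at $q$ of the image of $C$, and put $\epsilon_q=E_q\cdot C$. Then $\epsilon_q=\mu_q-1$ if $\Gamma_q\subset C$, and $\epsilon_q=\mu_q$ otherwise. We call $q$ \textit{cheap} if $\epsilon_q=1$. The next lemma should be compared with \cite[Section 3 and Proposition 4.1]{FRU23}.

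\begin{lemma}\label{basic}
We have
\begin{equation}\label{Nformula}
N=R-D+\sum_q(\epsilon_q-2).
\end{equation}
Every $q$ has $\mu_q\ge2$. If $q$ is cheap, then $\mu_q=2$, $\Gamma_q\subset C$, and
\begin{equation}\label{alpha}
\alpha(\Gamma_q)>\sum_{x\subset C}\alpha(x)\mult_q(x).
\end{equation}
\end{lemma}

\begin{proof}
Since $\sum E_q=K_X-\pi^*K_S$, we have $\sum\epsilon_q=R-D+2l-K_S\cdot\pi(C)$. The number of points $q$ is $K_S^2-K_X^2$, and $K_X^2=K_W^2-(R-D+l)$ by the standard formula for T-singularities \cite[Section 3]{FRU23}. This gives \eqref{Nformula}.

The divisor $E_q$ contains a $(-1)$-curve, and $K_W$ is ample. Putting $\alpha=1$ on the curves outside $C$, we obtain
$$0<\phi^*K_W\cdot E_q=\mu_q-2+\alpha(\Gamma_q)-\sum_{x\subset C}\alpha(x)\mult_q(x).$$
The other assertions follow.
\end{proof}

\begin{definition}
Let $V$ be a T-chain of positive height. A \textit{link} of $V$ is a $(-1)$-curve $F\subset X$ with $F\cdot C=2$ that meets $C$ at two distinct points, one of them on the first curve of $V$. If it exists, we say that $V$ is \textit{linked}. The curve of $C$ through the other point is then the \textit{host} of $V$.
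\end{definition}

By Remark \ref{nef}, a chain has at most one link, and a host has positive degree on $X$.

\begin{lemma}\label{order}
Let the host $x$ of $V$ lie in the T-chain $V'$. Then $V'$ has positive height. If $x$ is the head of $V'$, or if $V'$ is pure, then $w(V)<w(V')$. In that case $m(V)\le m(V')$, and this inequality is strict if $V$ is pure.
\end{lemma}

\begin{proof}
Positivity of $K_W$ on the link reads
\begin{equation}\label{pos}
u(w(V))+\alpha(x)<1.
\end{equation}
Thus $\alpha(x)<\frac12$, which excludes height zero. In the two cases mentioned we have $\alpha(x)\ge1-u(w(V'))$. Now use \eqref{urange}.
\end{proof}

The link of $V$ is \textit{long} if the host is the head of $V'$, both chains are mixed, and $m(V)=m(V')$. Otherwise it is \textit{short}. The \textit{string} of a long link consists of the curves contracted in Lemma \ref{join}. The string of a short link consists of the link and the tail of $V$. Let $z(V)$ be the number of curves of $C$ in the string, and put $z(V)=0$ if $V$ is unlinked. In the language of \cite{FRU23}, long links give the type T.2.2, and short links give the types T.2.1 and C.1.

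Each string is the support of some $E_q$ and contains exactly one $(-1)$-curve. Two divisors $E_q$ are disjoint or nested, so distinct strings are disjoint. In particular, a head that hosts a long link hosts nothing else.

Let $X\to Y$ be the contraction of all the strings, and let $C_Y$ be the image of $C$. Each string is contracted to a node, so $C_Y$ is a nodal curve. The effects of the strings on degrees add up. For a long link the effect is given by Lemma \ref{join}. A short link of $V$ lowers the degree of the host by $m(V)+1$. It also takes one left unit from the curve that follows the tail of $V$, and this curve always has such a unit. If the two curves coincide, then both losses apply. \textit{All degrees on $Y$ are at least $-1$}, by Remark \ref{nef}.

For a smooth component $x$ of $C_Y$, put $\beta(x)=K_Y\cdot x+x\cdot(C_Y-x)$.

\begin{lemma}\label{beta}
We have $\beta(x)\ge2$, unless $x$ is the first curve of an unlinked chain of positive height.
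\end{lemma}

\begin{proof}
Chains of height zero are not changed by $X\to Y$, and for them the claim is clear. In general, $v=x\cdot(C_Y-x)$ is the number of neighbors of $x$ in its T-chain plus the number of chains that $x$ hosts. If $v\ge3$ we are done. Otherwise $x$ is an inner curve that hosts nothing, or a head that hosts at most one chain.

The link of the chain containing $x$ takes from $x$ only left units that are present. A single link at the head of this chain takes only right units that are present. This follows from Lemma \ref{join} for a long link, and from Lemma \ref{order} for a short one. Hence $K_Y\cdot x\ge0$, which settles $v=2$. If $v=1$, then $x$ is a head that hosts nothing, and it keeps at least one right unit.
\end{proof}

\begin{definition}
A \textit{train} is a maximal sequence $V_1,\dots,V_k$ of mixed chains, $k\ge1$, in which each $V_{i+1}$ has a long link to the head of $V_i$. The words of a train are strictly decreasing, and its tails have a common length $m$. A \textit{place} of the train is a prefix of length $>m$ of one of its words. Places of different trains are regarded as different.
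\end{definition}

Each mixed chain lies in exactly one train, and its word is a place of that train.

\begin{lemma}\label{count}
Consider $j$ mixed chains with tails of length at most $M$, lying in trains that have $p$ places altogether. Then the lowest of them has height at most $M+p+1-j$.
\end{lemma}

\begin{proof}
If its height is $h$, then its word has at least $h-M$ prefixes that are places. The other $j-1$ words are further places.
\end{proof}

Disregard the junction losses for a moment. By Lemma \ref{join}, the unit of the last letter of a place survives the long links in exactly one chain of the train. For a letter $\lb$ this is the first chain whose word has that prefix, and for a letter $\la$ it is the last such chain.

Let $x$ be a curve of a mixed chain that survives in $Y$ and is not a head. Let $I(x)$ be the set of places whose unit survives on $x$, and put $s(x)=|I(x)|$. The sets $I(x)$ are pairwise disjoint. Any other unit that survives on $x$ is an extra unit.

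\begin{lemma}\label{run}
Let $x$ be as above, and put $s=s(x)$.
\begin{itemize}
\item[(i)] If $s\ge1$, then $I(x)=\{\nu\lc,\nu\lc^2,\dots,\nu\lc^s\}$ for some word $\nu$ and some letter $\lc$. Every word of the train that begins with $\nu\lc$ begins with $\nu\lc^s$. In particular, at least $s-1$ places in $I(x)$ are not words of the train.
\item[(ii)] The chains $V$ hosted by $x$ satisfy $\sum(m(V)+1)\le s+3$. If $s=0$, this sum is at most $2$.
\item[(iii)] In a pure chain, the curves other than the head host nothing if the chain is linked. If it is unlinked, they host at most one chain $V$ in total, and $m(V)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w$ be the word of the chain containing $x$. The letters of $w$ that put a unit on $x$ form a block of equal letters, and $I(x)$ corresponds to a final segment of this block. If $\lc=\lb$, then $w$ is the largest word of the train that begins with $\nu\lb$. Any smaller word that begins with $\nu\lb$ must begin with $\nu\lb^s$. The case $\lc=\la$ is symmetric. This proves (i).

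The curve $x$ has at most two extra units, and $K_Y\cdot x\ge-1$. This gives the first part of (ii). If $x$ has two extra units, then it is the only central curve of its chain. If moreover $s=0$, then $w$ is a prefix of an adjacent word of the train, and so $x$ suffers a junction loss. This gives the second part.

In (iii), only the first central curve can have positive degree. It has a single unit, which it loses if its chain is linked.
\end{proof}

\section{Counting the $E_q$ with $E_q\cdot C=1$}\label{s4}

Consider the directed graph whose vertices are the T-chains of positive height, with an arrow from each linked chain to the chain containing its host. It is a variant of the decorated graph of \cite[Section 5]{FRU23}. Each vertex has at most one outgoing arrow, so a connected component $G$ is of one of two kinds. It is \textit{closed} if all its chains are linked, and then it contains a cycle. It is \textit{open} if it is a tree with exactly one unlinked chain.

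Let $p(G)$ be the number of places of the trains in $G$. Let $m_0(G)$ be the length of the tail of the unlinked chain, with $m_0(G)=0$ if $G$ is closed. Put $P(G)=p(G)+m_0(G)$. The first chain of a train provides $h-m$ places, and each later chain provides $h-z$ new ones. Hence
\begin{equation}\label{P}
P(G)=\sum_{V\in G}\bigl(h(V)-z(V)\bigr).
\end{equation}
In a string, the link has $\epsilon=2$ and every other curve has $\epsilon=1$. In the rest of this section, \textit{point} means a point blown up by $Y\to S$. With this convention, \eqref{Nformula} becomes
\begin{equation}\label{NY}
N=\sum_GP(G)+\sum_q(\epsilon_q-2).
\end{equation}

\begin{proposition}\label{cheap}
No cheap point is a node of the image of $C$. If $q$ is cheap, then exactly one point $q'$ lies on the exceptional curve of $q$ at the moment it is created, and one of the following holds.
\begin{itemize}
\item[(a)] $\Gamma_q$ and $\Gamma_{q'}$ are the first two curves of an unlinked chain, and $\epsilon_{q'}=2$.
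\item[(b)] $\Gamma_q$ is the first curve of an unlinked chain, and $q$ is an ordinary cusp of the second curve of that chain.
\item[(c)] $q$ is an ordinary cusp, and $q'$ is a cheap point of type (a).
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that $\Gamma_q\subset C$. When $\Gamma_q$ is created, its degree plus its intersection with the rest of the image of $C$ equals $\epsilon_q$. Blowing up a point $q^*$ on it changes this number by $2-\epsilon_{q^*}$. Thus
\begin{equation}\label{prox}
\beta(\Gamma_q)=\epsilon_q+\sum_{q^*\in\Gamma_q}(2-\epsilon_{q^*}),
\end{equation}
where $q^*$ runs over the points on the successive strict transforms of $\Gamma_q$. By Lemma \ref{beta}, if $q$ is cheap and no such $q^*$ is cheap, then $\Gamma_q$ is the first curve of an unlinked chain. In that case $\Gamma_q$ has degree $0$, so there is exactly one $q^*$.

Suppose that there is a cheap node. Choose one, $q$, with no cheap node infinitely near to it. All the points $q^*$ are nodes, so the previous paragraph applies. The curve $\Gamma_{q^*}$ is not in $C$, and it meets the image of $C$ transversally at two smooth points. By Lemma \ref{basic} it is not blown up further. So it is a link of an unlinked chain, a contradiction.

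A cheap point $q$ is therefore a double point of type $A_j$ with $j\ge2$. After it is blown up, $\Gamma_q$ meets the rest of the image of $C$ at a single point $q'$. This point is not a node, so it is blown up too.

If $j\ge3$, then $q'$ is a triple point, and blowing it up separates $\Gamma_q$ from the other branches. Only nodes can remain on $\Gamma_q$. So $\Gamma_q$ is the first curve of an unlinked chain, and its neighbor must be $\Gamma_{q'}$. This is (a).

If $j=2$, then $q'$ is of type $A_3$. If $q'$ is cheap, we get (c). If not, blowing it up leaves a node between $\Gamma_q$ and the cuspidal branch, and we get (b).
\end{proof}

We assign a cheap point of type (a) or (b) to the component containing $\Gamma_q$, and one of type (c) to the component containing $\Gamma_{q'}$. Let $f(G)$ be the number of cheap points assigned to $G$. Then $f(G)=0$ if $G$ is closed, and $f(G)\le2$ if $G$ is open. Put
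$$N(G)=P(G)-f(G).$$

\begin{proposition}\label{NG}
We have $\sum_GN(G)\le N$, and $N(G)\ge1$ for every $G$.
\end{proposition}

\begin{proof}
The first assertion follows from \eqref{NY}. By Lemma \ref{order}, a cycle cannot consist of pure chains. So $P(G)\ge1$ if $G$ is closed. Let $G$ be open, with unlinked chain $V$, and suppose that $P(G)\le f(G)$. Let $q$ be the cheap point for which $\Gamma_q$ is the first curve of $V$.

\smallskip
\textbf{(Case 1):} $P(G)=1$. Then $w(V)=\la$, and $G=\{V\}$ by Lemma \ref{order}. So $V$ is a connected component of $C_Y$, equal to $[2,5]$ or $[2,3,2^{d-2},4]$. Its second curve $x$ has $\beta(x)=4$ or $\beta(x)=3$, respectively. Since $\alpha(\Gamma_q)=\frac23=2\alpha(x)$, type (b) is excluded by \eqref{alpha}. Thus $x=\Gamma_{q'}$, and by \eqref{prox} some cheap point $q^*$ lies on $x$.

When $x$ is created, it meets the rest of the image of $C$, away from $\Gamma_q$, with total multiplicity $2$. There are no cheap nodes, so $q^*$ must be a simple tangency of $x$ with a smooth branch. It is of type (a). It is followed on $x$ by a triple point $q^{**}$, and then only by nodes. Hence $\beta(x)\le3$, and so $x$ is a $(-3)$-curve. Then $q^*$ and $q^{**}$ are the only points on $x$, so $\Gamma_{q^{**}}$ joins $x$ to $\Gamma_{q^*}$ in $C_Y$. Thus $V$ has two first curves $\Gamma_q$ and $\Gamma_{q^*}$, which is absurd.

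\smallskip
\textbf{(Case 2):} $P(G)=f(G)=2$. Then $q=q_0'$, where $q_0$ is a cheap cusp of a curve $y$. By Remark \ref{nef}, $y$ has degree $\ge0$ before $q_0$ is blown up. Its multiplicities at $q_0,q,q'$ are $2,1,1$. Applying also \eqref{alpha} to $q_0$ and $q$, we get
\begin{equation}\label{cusp}
K_Y\cdot y\ge4,\qquad \alpha(\Gamma_q)>3\alpha(y).
\end{equation}
The curves of $G$ form a connected component of $C_Y$. Each link lowers its total degree by $z+2$, so by \eqref{P} this total degree is $P(G)+2=4$. If the node $\Gamma_{q'}\cap y$ were blown up in $Y$, this component would be $[2,2,3]$ or $[2,3]$. So that node is not blown up, and $y$ lies in a chain of $G$.

Suppose that $m_0(G)=2$. Then $w(V)=\la^2$, and all other words in $G$ equal $\la$. Hence $\alpha(\Gamma_q)=\frac34$ and $\alpha(y)\ge\frac14$, contrary to \eqref{cusp}.

Suppose that $m_0(G)=1$. Then $G$ has exactly one mixed chain, and its word is $\la\lb$ by Lemma \ref{order}. This chain has $n=5$. By \eqref{pos} and Lemma \ref{order}, all other words in $G$ are $\la$ or $\la^2$. The chains with word $\la^2$ are linked. So every curve of $G$ has degree at most $3$ on $Y$, contrary to \eqref{cusp}.
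\end{proof}

\section{Graphs of T-chains and optimal boundedness}\label{s5}

A link whose host is a head is a \textit{head link}. Words increase strictly along head links. So by following head links from a chain $V$ of positive height, we reach a chain that is unlinked or whose host is not a head. We call it the \textit{root} of $V$. Its tail is at least as long as that of $V$. Let $M(G)$ be the greatest length of a tail in $G$.

Let $G$ be closed, with $M=M(G)\ge2$. Choose a root $V_0\in G$ with $m(V_0)=M$, and let $x$ be its host. By Lemma \ref{run}, $x$ lies in a chain of some train $\tau$, and $I(x)=\{\nu\lc,\dots,\nu\lc^s\}$ with $s\ge1$. Let $m$ be the length of the tails of $\tau$. We call a chain of $\tau$ \textit{deep} if its word begins with $\nu\lc$, and we use the following notation.
\begin{itemize}
\item $e\ge1$ is the number of deep chains.
\item $\delta=1$ if $e=1$, and $\delta=0$ otherwise.
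\item $\eta=1$ if $\nu$ is a place and every chain of $\tau$ whose word begins with $\nu$ is deep, and $\eta=0$ otherwise.
\item $\sigma=|\nu|+s-m$ is the number of places that are prefixes of $\nu\lc^s$.
\end{itemize}
Thus $\sigma\ge s+\eta$ and $p(G)\ge\sigma+e-1$.

\begin{lemma}\label{key}
In this situation the following hold.
\begin{itemize}
\item[(i)] $m\le M\le s+\eta+\delta\le\sigma+\delta$.
\item[(ii)] If $m=\sigma+\delta$ and $V_0$ is the root of the chains of $\tau$, then $\delta=0$.
\item[(iii)] If $\delta=0$ and $m=\sigma$, then $p(G)\ge2M-5+e$.
\end{itemize}
\end{lemma}

\begin{proof}
The curve $x$ has $s$ units from places and at most two extra units. If it has two extra units, then it is the only central curve of a chain with word $\nu\lc^s$. If moreover $\delta=0$, then this word is a prefix of an adjacent word of $\tau$, and $x$ suffers a junction loss.

If $\eta=0$, then $x$ suffers a further loss. Indeed, if $\nu=\la^m$, then $x$ follows the tail of the first chain of $\tau$, and that chain has a short link. Otherwise some word of $\tau$ begins with $\nu$ but not with $\nu\lc$. Then the chain of $x$ and one of its neighbors in $\tau$ have longest common prefix $\nu$, and $x$ is at their junction. Altogether,
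$$-1\le K_Y\cdot x\le s+\eta+\delta-(M+1).$$
This proves (i).

Assume now that $m=\sigma+\delta$. Then all the inequalities above are equalities. So $x$ is a $(-1)$-curve on $Y$, and it hosts only $V_0$.

Suppose first that $\delta=0$ and that the root of the chains of $\tau$ is not $V_0$. This root has a tail of length $M$, and its host $x'$ differs from $x$. By Lemma \ref{run} we have $s(x')\ge M-2$. As $s\ge M-1$, at least $2M-5$ places in $I(x)\cup I(x')$ are not words. Adding the $e$ deep words gives (iii).

From now on, let $V_0$ be the root of the chains of $\tau$. Let $V_1$ be the first chain of $\tau$, and let $y$ be the curve that follows its tail. By Lemma \ref{order} and the maximality of $M$, either $V_0=V_1$, or $V_0$ is pure and its head hosts $V_1$. In the second case $V_0$ loses all its units. So on $Y$ the links join $x$ to $y$, either directly or through a chain $\Lambda_0$ of curves of degree $\le0$.

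If $\eta=0$, then $\sigma=s$, so $\nu=\la^M$ and $y=x$. Then $x$ is singular or meets $\Lambda_0$ twice, contrary to Remark \ref{nef}.

Hence $\eta=1$ and $\nu=\la^M\lb$, and all chains of $\tau$ are deep. We have $\lc=\la$, since otherwise $\nu$ would belong to $I(x)$. So $V_1$ begins with $[2^M,3,2^{s-1}]$. The last $s$ of these curves have degree $\le0$ on $Y$. Together with $\Lambda_0$ they form a chain $\Lambda$, which is joined to $x$ at one end.

Let $x'$ be the curve that precedes $x$ in the chain formed by the surviving curves of $\tau$. By Remark \ref{nef}, $x'$ is not in $\Lambda$. If $\delta=1$, then $x$ has two extra units and $\tau$ consists of one chain, with word $\nu\la^s$. In that case $x'$ would be in $\Lambda$. This proves (ii), and so $s=M-1$.

Now contract $x$, and then the curves of $\Lambda$ one after another. This is possible by Remark \ref{nef}. The image of $x'$ meets each of these curves when it is contracted, so the degree of $x'$ drops by at least $s+1$. Therefore $K_Y\cdot x'\ge s$, and $s(x')\ge M-3$. At least $2M-6$ places in $I(x)\cup I(x')$ are not words. The place $\nu\in I(y)$ is one more. This proves (iii).
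\end{proof}

Let $h(G)$ be the greatest height in $G$. For an open $G$, we put $f^*(G)=f(G)+1$ if its unlinked chain is $[2,5,3]$ and the $(-5)$-curve hosts a chain with $m=3$. This is the type T.2.5 of \cite{FRU23}. Otherwise we put $f^*(G)=f(G)$. Thus $f^*(G)\le3$.

\begin{proposition}\label{height}
If $G$ is closed, then $h(G)\le2N(G)$. If $G$ is open, then $h(G)\le N(G)+f^*(G)$.
\end{proposition}

\begin{proof}
Let $G$ be closed, so that $N(G)=p(G)=:p$. Suppose that $h(G)\ge2p+1$. Since $h(G)\le M+p$, we have $M\ge p+1\ge2$. Lemma \ref{key}(i) gives $M\le\sigma+\delta\le p+1$. So $M=p+1$ and $h(G)=M+p$. Then the highest chain is mixed, its tail has length $M$, and every place of $G$ is a prefix of its word. In particular, $G$ has only one train. Take for $V_0$ the root of its chains. Then $m=M=\sigma+\delta$ and $\delta=1$, contrary to Lemma \ref{key}(ii).

Let $G$ be open, and let the host $x$ of $V\in G$ lie in $V'$. We claim that $z(V)\le h(V')$, except in the situation T.2.5, where $z(V)=h(V')+1$. The claim is clear for a long link. It follows from Lemma \ref{order} if $x$ is a head or $V'$ is pure.

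In the remaining case, contract the string of $V'$ if there is one. By Remark \ref{nef}, $z(V)=m(V)$ is at most the resulting degree of $x$. The curves of $V'$ other than the head have total degree $h(V')+2-m(V')$ on $X$, and they lose at least one unit if $V'$ is linked. So $z(V)\le h(V')+1$. If equality holds, then $V'$ is unlinked, $m(V')=1$, and all these units lie on $x$. Then $x$ is the second curve of $V'$, and it becomes a $(-1)$-curve when the string of $V$ is contracted. By Remark \ref{nef} its right neighbor has positive degree, so this neighbor is the head. Thus $V'=[2,5,3]$, and the claim holds.

Now follow the arrows from the highest chain to the unlinked one. The claim and \eqref{P} give $h(G)\le P(G)$, or $h(G)\le P(G)+1$ in the exceptional case.
\end{proof}

Together with Proposition \ref{NG}, this gives the following counterpart of \eqref{FRU}.

\begin{corollary}\label{max}
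We have
$$\sum_{G\ \mathrm{closed}}\frac{h(G)}2+\sum_{G\ \mathrm{open}}h(G)\le N+\sum_{G\ \mathrm{open}}f^*(G).$$
Moreover, $h_1\le2N$ whenever $N\ge3$.
\end{corollary}

\begin{theorem}\label{exact}
If $N\ge12$ and $2\le k\le\min\{l,N/2\}$, then
$$h_1+\dots+h_k\le2kN-\frac{k(3k-1)}2.$$
\end{theorem}

\begin{proof}
Put $g(i)=2iN-\frac{i(3i-1)}2=\sum_{j=1}^i(2N-i+1-j)$. For $0\le i\le k$ we have
\begin{equation}\label{g}
g(k)-g(i)-(k-i)(N-i+1)=(k-i)\Bigl(N-\frac{3k+i+1}2\Bigr)\ge\binom{k-i}2 .
\end{equation}
Since $g(k)/k\ge\frac54N+\frac12\ge N+3$, we may assume that $h_1\ge N+4$. By Proposition \ref{height}, the highest chain then lies in a closed component. Let $p\le N$ be the total number of places in the closed components, and let $M$ be the greatest length of a tail in them. We have $p\ge h_1/2\ge8$. By Propositions \ref{NG} and \ref{height}, every chain in an open component has height at most $N-p+3$.

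\smallskip
\textbf{(Case 1):} $M\le N-k$. Every chain of height $>N$ is mixed and lies in a closed component. By Lemma \ref{count}, for $j\le k$ we have
$$h_j\le\max\{N,\,M+p+1-j\}\le2N-k+1-j.$$
Summing over $j$ gives the result.

\smallskip
\textbf{(Case 2):} $M\ge N-k+1$. We use Lemma \ref{key} for a closed component $G$ with $M(G)=M$. Note that $s\ge M-2\ge5$. We claim that every chain that is not deep has height
\begin{equation}\label{shallow}
h\le N-e+1+\delta.
\end{equation}
In an open component this follows from $p\ge s+e-1$. For the closed components, consider the places in $I(x)$, the deep words, and also $\nu$ if $\eta=1$. These are at least $s+\eta+e-1$ places of $\tau$. None of them is a prefix of the word of a chain of $\tau$ that is not deep. Hence $h\le M+p-(s+\eta+e-1)$, and \eqref{shallow} follows from Lemma \ref{key}(i).

If $e=1$, then Corollary \ref{max} and \eqref{shallow} give
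$$h_1+\dots+h_k\le2N+(k-1)(N+1)=g(1)+(k-1)N+k.$$
For $i=1$, the middle term of \eqref{g} is at least $(k-1)(N/4-1)\ge k$. So we are done.

Let $e\ge2$, and suppose that exactly $i$ of the $k$ highest chains are deep. By \eqref{shallow}, each of the other $k-i$ has height at most $N-i+1$. By Lemma \ref{count}, the $j$-th highest deep chain has height at most $m+N+1-j$. Also $\sigma\le N-e+1\le N-i+1$.

If $m\le\sigma-1$, then the $i$ deep heights add up to at most $g(i)$, and \eqref{g} gives the result. Otherwise $m=\sigma$, and they add up to at most $g(i)+i$. In this case Lemma \ref{key}(iii) gives
$$N\ge2M-5+e\ge2N-2k-3+e.$$
Hence $i\le e\le3$ and $2k\ge N-1$, so that $k\ge6$. Then $\binom{k-i}2\ge3\ge i$, and \eqref{g} again gives the result.
\end{proof}

For larger $k$ we also have to count the pure chains. We say that $U$ lies \textit{below} $V$ if a nonempty sequence of head links leads from $U$ to $V$. Let $B_t(V)$ be the number of pure chains of height at least $t$ below $V$.

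\begin{lemma}\label{below}
Let $m=m(V)$. For $t\ge3$ we have $B_t(V)\le(m-t)^+$. Moreover, $B_1(V)\le2m-2$ if $V$ is linked, and $B_1(V)\le2m$ otherwise.
\end{lemma}

\begin{proof}
We use induction on the number of chains below $V$. Let $V_i$ be the chains hosted by the head of $V$, and put $m_i=m(V_i)\le m$. Together with the chains below it, $V_i$ contributes at most $(m_i-t+1)^+$ to $B_t(V)$, and at most $2m_i-1$ to $B_1(V)$. If $m_i=m$, then $V_i$ is mixed, and these bounds improve to $(m-t)^+$ and $2m-2$. So we are done if at most one $V_i$ contributes.

Otherwise all these links are short. The head has degree $\ge-1$ on $Y$, so $\sum(m_i+1)\le m+3$. If $V$ is linked, this improves to $m+2$. As at least two $V_i$ contribute, we get $B_t(V)\le m+3-2t\le m-t$ and $B_1(V)\le2\sum(m_i+1)-6$, respectively.
\end{proof}

Let $\ell_G(t)$ be the number of chains in $G$ of height at least $t$.

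\begin{proposition}\label{levels}
For every component $G$ the following hold.
\begin{itemize}
\item[(i)] If $4\le t\le M(G)+1$, then $\ell_G(t)\le N(G)+6-t$.
\item[(ii)] If $t\ge M(G)+2$, then $\ell_G(t)\le(N(G)+M(G)+2-t)^+$.
\item[(iii)] $\ell_G(1)\le21N(G)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Consider the roots in $G$ with $m\ge t-1$. There is at least one. The root of every pure chain of height $\ge t$ is among them. By Lemma \ref{below}, each of them is the root of at most $m-t+1$ such chains. Let $H$ be the set of their hosts.

By Lemma \ref{run}, the roots hosted by $x\in H$ account for at most $(s(x)-1)+(4-t)$ pure chains. The unlinked root, if it is among those considered, accounts for at most $m_0(G)+(4-t)$. By the same lemma, $G$ has at most $p(G)-\sum_{x\in H}(s(x)-1)$ mixed chains. The term $4-t\le0$ occurs at least once, so
$$\ell_G(t)\le P(G)+4-t\le N(G)+6-t.$$

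(ii) The chains counted here are mixed, and $p(G)=N(G)+f(G)-m_0(G)\le N(G)+1$. Now apply Lemma \ref{count}.

(iii) There are at most $p(G)$ mixed chains. After the long links are contracted, their curves other than heads carry at most $3p(G)$ units. So the roots hosted by these curves satisfy $\sum m\le3p(G)$. By Lemma \ref{below}, they account for at most $6p(G)$ pure chains. If $G$ is open, then the unlinked root accounts for at most $2m_0(G)+1$ more, and a root as in Lemma \ref{run}(iii) for at most one more. Hence $\ell_G(1)\le7P(G)$. Finally, $P(G)\le N(G)+2\le3N(G)$ by Proposition \ref{NG}.
\end{proof}

\begin{theorem}\label{general}
For every $k\le l$ we have $h_1+\dots+h_k\le\Phi(N,k)+6k$. At most $21N$ of the $h_i$ are nonzero.
\end{theorem}

\begin{proof}
The second assertion follows from Propositions \ref{levels}(iii) and \ref{NG}. For the first, we may assume that $h_1>0$. Put $M=\max_GM(G)$ and $\ell(t)=\sum_G\ell_G(t)$. For $t\ge6$, Proposition \ref{levels} gives $\ell_G(t)\le N(G)$ for every $G$. Using part (i) for one component with $M(G)=M$, we get
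$$\ell(t)\le N+6-t\qquad\text{for }6\le t\le M+1.$$
Adding part (ii) over all components, we get
$$\ell(t)\le(N+M+2-t)^+\qquad\text{for }t\ge M+2.$$

Put $\rho=(M-5)^+$, and note that $j\le\ell(h_j)$ when $h_j>0$. If $6\le h_j\le M+1$, then $h_j\le N+6-j$. If $h_j\ge M+2$, then $h_j\le N+7-j+\rho$. If in this last case $\rho>0$, then also $j\le\ell(M+1)\le N-\rho$. So for every $j$ we have
$$h_j\le(N+1-j)^++6+\begin{cases}\rho&\text{if }j\le N-\rho,\\0&\text{otherwise.}\end{cases}$$
Let $i$ be the number of indices $j\le k$ with $j\le N-\rho$. Then $i\rho\le i(N-i)$. Summing over $j\le k$ finishes the proof.
\end{proof}

\section{Optimal examples}\label{s6}

In this section we prove Theorem \ref{sharp}. We start with an abstract configuration of T-chains and links, with disjoint strings, in which every link satisfies \eqref{pos}. Let $\Theta$ be the nodal configuration obtained by contracting the strings. In all our examples its components are smooth.

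\begin{lemma}\label{realize}
\leavevmode
\begin{itemize}
\item[(i)] Suppose that $\Theta$ lies on a smooth projective surface $Y$, and contains the exceptional locus of a birational morphism to a smooth surface $S$ with $K_S$ nef. Suppose that there is a link, or that $K_S^2>0$. Then there is a surface $W$ as in the introduction, with minimal model $S$, whose T-chains are exactly the given ones.
\item[(ii)] If $\Theta$ is negative definite, then such a surface $Y$ exists, with $S$ of general type.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Blow up nodes to recover the strings. We obtain $\pi\colon X\to S$, with the given T-chains $C$ on $X$. Put $L=K_X+\sum_{x\subset C}(1-\alpha(x))x$. Then $L-\pi^*K_S$ is an effective divisor whose support is the union of $C$ and the links. The divisor $L$ is trivial on $C$, and it is positive on the links by \eqref{pos}. Hence $L$ is nef, and $L^2>0$.

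A curve that is not in $C$ and is trivial for $L$ is disjoint from that support and has degree $0$. By the Hodge index theorem it is a $(-2)$-curve. So the curves that are trivial for $L$ form the T-chains and some ADE configurations disjoint from them. Their contraction $W$ is projective \cite{Ar62}, and $L$ is the pull-back of $K_W$. By the Nakai--Moishezon criterion, $K_W$ is ample.

(ii) Realize $\Theta$ by plumbing. By Grauert's criterion \cite{G62}, each connected component contracts to a normal surface germ. An isolated analytic singularity is algebraic \cite[Theorem 3.8]{Ar69}, so each of these germs lies on a normal projective surface. They can be placed on a single surface. Indeed, take finite maps from these surfaces to $\mathbb P^2$, in general position with respect to each other. Their fiber product contains all the germs. It is irreducible, because the maps have no common branch curve and $\mathbb P^2$ is simply connected. Let $\bar Z$ be its normalization.

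Let $Z\to\bar Z$ be the minimal resolution, and let $H$ be the pull-back of a very ample divisor. The class $K_Z$ is nef over $\bar Z$. So by the cone theorem, $K_Z+4H$ is nef and big. Let $S\to Z$ be the double cover branched along a general member of $|8H|$. Then $K_S$ is nef and big. This cover comes from a double cover of $\bar Z$ that is \'etale over the singular points. So $S$ contains the minimal resolutions of our germs. Blowing up if necessary, we recover $\Theta$.
\end{proof}

\begin{example}\label{ex1}
We construct $W$ with $R-D=\Phi(N,l)$. By \eqref{Nformula}, adding disjoint chains $[4]$ to $\Theta$ changes neither $N$ nor $R-D$. So we may assume that $l\le N$. For $N=1$ we take $\Theta=[2,5]$, with no links.

For $N\ge2$, put
$$i=\min\{l,\lfloor N/2\rfloor\},\qquad m=N-i,\qquad j=l-i\le m.$$
Take the T-chains with $d=1$ and with the decreasing words
$$\la^m,\qquad\la^m\lb\la^{m+i-1},\ \dots,\ \la^m\lb\la^{m+1},\ \la^m\lb\la^m,\qquad\la^{m-1},\ \dots,\ \la^{m-j+1}.$$
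There are $i$ mixed words and $j$ pure words, so the initial $\la^m$ is omitted if $j=0$. Link each chain to the head of the preceding one. Link the first chain to the central curve $x$ of $\la^m\lb\la^m$. That chain has $n\ge2m+3$, so all the links satisfy \eqref{pos}.

We read off $\Theta$ from \eqref{exword} and Lemma \ref{join}. It is a cycle with one branch attached at $x$. If $i\ge2$, the cycle consists of the $(-2)$-curve $x$, a chain of $(-2)$-curves, a $(-4)$-curve, and $i-2$ curves of self-intersection $-3$, in this order. If $i=1$, it consists of the $(-3)$-curve $x$ and a nonempty chain of $(-2)$-curves. The branch is $[m+2]$ if $j\le1$, and $[2,3^{j-2},m-j+4]$ if $j\ge2$.

We check that $\Theta$ is negative definite. For a component $y$, put $c_y=-y\cdot\Theta$. Then
\begin{equation}\label{form}
-\Bigl(\sum_yt_y\,y\Bigr)^2=\sum_{\text{nodes }y\cap y'}(t_y-t_{y'})^2+\sum_yc_yt_y^2 .
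\end{equation}
If $i=1$, then all $c_y$ are nonnegative and one of them is positive, so we are done. If $i\ge2$, then the only negative coefficient is $c_x=-1$. We use the inequality
$$(t-t')^2+c\,t'^2\ge\frac c{1+c}\,t^2\qquad(c\ge0).$$
Let $\gamma=\frac{\sqrt5-1}2$, so that $\frac{1+\gamma}{2+\gamma}=\gamma$ and $\frac\gamma{1+\gamma}=1-\gamma$. Apply the inequality repeatedly, going from the $(-4)$-curve through the $(-3)$-curves to $x$. This produces $t_x^2$ with a coefficient greater than $\gamma$. Going from the end of the branch to $x$ produces $t_x^2$ with a coefficient greater than $1-\gamma$. So \eqref{form} is positive if $t_x\ne0$. If $t_x=0$, it is a sum of squares that vanishes only when all the $t_y$ do.

Lemma \ref{realize} now gives a surface $W$, with $Y=S$ of general type. All the chains are linked, and the only train has $m+i$ places. So by \eqref{NY}, the invariant $N$ of $W$ is indeed $m+i$. Finally,
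$$R-D=\sum_{t=1}^i(2m+t)+\sum_{t=0}^{j-1}(m-t)=i(N-i)+\sum_{t=1}^l(N+1-t)=\Phi(N,l).$$
\end{example}

\begin{example}
Let $N\ge13$ and $l=\lfloor N/2\rfloor+1$. In Example \ref{ex1} we then have $j=1$ and $m\ge7$. Replace the first word $\la^m$ by $\la^{m+1}$. Since $2m+3>m+3$, condition \eqref{pos} still holds.

In $\Theta$, the curve $x$ becomes a $(-1)$-curve, so $c_x=-2$. The central curve of the first chain, which is adjacent to $x$, becomes a $(-3)$-curve. In \eqref{form}, the three directions at $x$ now produce $t_x^2$ with a coefficient greater than
$$\gamma+\frac12+\frac{m+1}{m+2}>2.$$
So $\Theta$ is negative definite, and Lemma \ref{realize} applies. The morphism $Y\to S$ contracts only $x$, which has $\epsilon=2$. Hence $N$ is unchanged, and $R-D=\Phi(N,l)+1$.
\end{example}

\begin{example}
Let $l=1$ and $N\ge2$. Consider the T-chain
$$\la^N\lb\la^{N-1}(T_1)=[2^N,3,2^{N-2},N+3,N+2],$$
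linked to its own central curve. This configuration appears in the proof of \cite[Lemma 2.15]{RU17}. It satisfies \eqref{pos}. Here $\Theta$ is a cycle of $N$ curves of self-intersection $-2$, with a $(-N-2)$-curve attached.

Take a rational elliptic surface with a section and twelve nodal fibers. Pull it back by a map $\mathbb P^1\to\mathbb P^1$ of degree $N+2$ that has a point of ramification index $N$ over a nodal fiber. The minimal resolution $S$ has $K_S$ nef, a fiber of type $I_N$, and a section of self-intersection $-N-2$. By Lemma \ref{realize}(i) and \eqref{NY}, we obtain a surface $W$ with invariant $N$ and $R-D=2N=\Phi(N,1)+1$. This completes the proof of Theorem \ref{sharp}. It also shows that the bound $h_1\le2N$ in Corollary \ref{max} is optimal.
\end{example}

\end{document}
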